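# The Gibbs filter for FDR control among the weakest discoveries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce the Gibbs filter, a randomized rule for cutting a ranked list of discoveries, given either knockoff statistics or independent p-values. For every $k$, the expected proportion of nulls among its $k$ weakest discoveries is at most the target level $q$, in finite samples. The case $k=1$ is the boundary false discovery rate, and $k=\infty$ is the usual false discovery rate. Existing boundary procedures lack this property: at $k=2$ the error of the support line procedure can approach $1/2$ at any level, and at larger $k$ its knockoff counterpart can approach $2q$. Our filter also controls the error in the weakest fraction of the list, and yields tiers of discoveries with calibrated error levels. With $m$ hypotheses, it retains with high probability all but $O(\log m)$ of the discoveries that the local knockoff filter makes at any fixed smaller level.

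## 1 Introduction

A list of discoveries with a low false discovery rate (FDR) [3] may still end in a long run of nulls, since strong signals at the top of the list pay for errors at the bottom [6]. This effect appears in practice. In an HIV drug resistance study, the weakest third of the knockoff selections was much less reliable than the strongest third [11]. One remedy is to control the boundary FDR, the probability that the very last discovery is null [12]. This is achieved by the support line procedure for independent p-values [10], and by the recent local knockoff filter [9] for knockoff statistics. These guarantees concern a single discovery, while the FDR concerns the whole list. To our knowledge, it has been open whether the error among the last ten discoveries, the last hundred, or the last third can be held at the nominal level as well.

In this work, we formulate this problem and solve it with one procedure that does not need to know which portion of the list will be examined. We also construct scores that are calibrated on bins, a notion that [9, Remark 5] distinguishes from the boundary calibration proved there. Our method draws the cutoff at random, with probability proportional to the wealth of a gambler who bets along the list. For knockoffs it needs only the usual symmetry of the null signs.

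## 2 Background

We first describe the setting, the error criterion, and the methods we compare against.

### 2.1 Knockoff statistics

Consider $m$ hypotheses, with null set $\mathcal H_0$. A knockoff construction produces statistics $W_1,\dots,W_m$ with the *coin-flip property*: given the magnitudes and the non-null signs, the signs of the nonzero null statistics are independent fair coins. This holds for fixed-X knockoffs [1] and model-X knockoffs [4]. It also holds for group and multitask knockoffs [5], so our results apply to the selection of groups.

We condition on the magnitudes throughout, discard zero statistics, and relabel the rest in decreasing order of magnitude, breaking ties by index. Let $S_t\in\{\pm1\}$ be the sign at rank $t$. Apart from Proposition 1, our guarantees use only the one-sided condition

$$\mathbb P\{S_t=+1\mid S_{-t}\}\le \tfrac12\quad\text{for every } t\in\mathcal H_0. \tag{1}$$

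The *candidates* are the ranks $T_1<\dots<T_J$ with positive sign. Set $T_0=0$, and $T_j=\infty$ for $j>J$. Let $c_j$ be the number of negative signs before $T_j$, with $c_0=0$. A filter chooses $R\in\{0,\dots,J\}$ and reports the first $R$ candidates. We write $V_{i,j}$ for the number of nulls among candidates $i+1,\dots,j$.

### 2.2 The false discovery rate at depth $k$

For $k\in\{1,2,\dots,\infty\}$, define

$$\mathrm{FDR}_k=\mathbb E\left[\frac{V_{(R-k)_+,\,R}}{(R\wedge k)\vee 1}\right].$$

This is the expected proportion of nulls among the $k$ weakest discoveries, or in the whole list if it is shorter than $k$. Thus $\mathrm{FDR}_1$ is the boundary FDR and $\mathrm{FDR}_\infty$ is the FDR.

### 2.3 Existing filters

The knockoff+ filter [1] takes the largest $R$ with $1+c_R\le qR$, or $R=0$ if there is none. It controls $\mathrm{FDR}_\infty$. The offset support line (OSL) rule of the local knockoff filter [9] draws $U\sim\mathrm{Unif}(0,1)$ and takes

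$$R=\min\Big\{j: c_j-qj\le \min_i\,(c_i-qi)+U\Big\}.$$

It controls $\mathrm{FDR}_1$. Xiang and Weinstein [13] give a deterministic relative for a two-groups model with a shape constraint. For p-values with order statistics $p_{(j)}$ and $p_{(0)}=0$, the support line (SL) procedure [10] takes $R$ to minimize $mp_{(j)}-qj$. It controls $\mathrm{FDR}_1$ when the p-values are independent and the nulls are uniform. Section 5 shows that none of knockoff+, OSL and SL controls every $\mathrm{FDR}_k$.

Zhang et al. [14] control an error probability for the $k$ least significant rejections, using p-values or e-values and the closure principle. Our target is instead a proportion, at all depths together.

We borrow three tools. The exponential martingale below is of the kind used by Katsevich and Ramdas [7] for bounds that start at the top of the list. Drawing an output with exponential weights is the exponential mechanism of McSherry and Talwar [8]. Conditioning on all signs but one follows [2] and [9].

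## 3 The Gibbs filter for knockoff statistics

Our method has two parts: a weight for each possible cutoff, and a random choice among the cutoffs.

### 3.1 Weight construction

Fix the level $q\in(0,1)$ and a tuning parameter $\theta\in(0,1/2)$. Let

$$\kappa=e^\theta-1,\qquad \beta=-\log(1-\kappa),\qquad A=\frac{1}{\theta q}\sum_{j=1}^m\frac1j .$$

Note that $A\ge1$. For $0\le j\le J$, define

$$u_j=\exp(\theta qj-\beta c_j),$$

and put $u_j=0$ for $j>J$. We can read $u_j$ as the wealth of a gambler who starts with one unit. Each positive sign multiplies the wealth by $e^{\theta q}$, and each negative sign multiplies it by $1-\kappa$.

### 3.2 Filter step

Let $D=A+\sum_{j=1}^J u_j$. Given the data, the Gibbs filter draws $R$ with

$$\mathbb P\{R=0\mid S\}=\frac AD,\qquad \mathbb P\{R=j\mid S\}=\frac{u_j}{D}\quad(j\ge1). \tag{2}$$

Changing one sign from $-1$ to $+1$ leaves the earlier terms of $D$ unchanged, adds a term, and multiplies each later term by $e^{\theta q}/(1-\kappa)>1$. Therefore

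$$D\text{ is nondecreasing in every sign.} \tag{3}$$

Randomization cannot be avoided when $q<1/2$, by the argument of [9, Remark 1]. Suppose a deterministic function of the signs makes a discovery at some sign vector. Let its last discovery there be the only null, and hold the other signs fixed. Then $\mathrm{FDR}_1\ge1/2$.

### 3.3 Theoretical results

We allow the examined portion of the list to depend on the length of the list. A *window rule* assigns to each $j\ge1$ a distribution $\gamma_j$ on $\{1,\dots,j\}$. Given the data and $R=j\ge 1$, draw $K\sim\gamma_j$ and set $\mathrm{FDP}_\gamma=V_{R-K,R}/K$. If $R=0$, set $\mathrm{FDP}_\gamma=0$. The window rule is used only to evaluate the list.

**Definition 1.** A window rule is *balanced* if, for every $i\ge1$,

$$\sum_{k\ge1}\frac{\gamma_{i+k}(k)}{k}\le\sum_{k=1}^i\frac{\gamma_i(k)}{k}. \tag{4}$$

There are two main examples.

- *The $k$ weakest discoveries*, $K=R\wedge k$. The left side of (4) is $1/k$, which is zero when $k=\infty$. The right side is $1/(i\wedge k)$.

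- *The weakest fraction $\rho\in(0,1)$*, with $K=1+\mathrm{Binomial}(R-1,\rho)$. The two sides of (4) are
$$\frac{(1-\rho)^i}{i\rho}\sum_{k\ge1}\binom{i+k-1}{k}\rho^k \quad\text{and}\quad \frac1{i\rho}\sum_{k=1}^i\binom ik\rho^k(1-\rho)^{i-k}.$$
Both equal $\{1-(1-\rho)^i\}/(i\rho)$.

Our main guarantee is the following.

**Theorem 1.** *Under (1), the Gibbs filter has the following properties.*

*(a) For every balanced window rule, $\mathbb E[\mathrm{FDP}_\gamma]\le q$. In particular,*
$$\mathrm{FDR}_k\le q\quad\text{for all }k\in\{1,2,\dots,\infty\}.$$

*(b) For any $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$V_{R-k,R}\le qk+\frac1\theta\log\frac{k(k+1)}{\delta}\quad\text{for all }1\le k\le R.$$

Part (b) allows the depth to be chosen after seeing the data, and its bound does not involve $m$. Both parts follow from one lemma. Write $\alpha_i=\mathbb E[u_i/D]$, so that

$$\alpha_0=\mathbb P\{R=0\}/A,\qquad \alpha_i=\mathbb P\{R=i\}\quad(i\ge1).$$

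**Lemma 1.** *For all $0\le i<j\le m$,*
$$\mathbb E\Big[\mathbf 1\{R=j\}\,e^{\theta(V_{i,j}-q(j-i))}\Big]\le\alpha_i. \tag{5}$$

*Proof.* By (2), the left side of (5) equals

$$\mathbb E\left[\mathbf 1\{J\ge j\}\,\frac{u_i\,e^{\theta V_{i,j}}(1-\kappa)^{c_j-c_i}}{D}\right].$$

Define the positive process

$$M_t=\prod_{s\in\mathcal H_0:\;T_i<s\le t\wedge T_j}(1+\kappa S_s),\qquad M_0=1.$$

Between $T_i$ and $T_j$, a positive null contributes the factor $e^\theta$ and a negative null contributes $1-\kappa$. At most $c_j-c_i$ of these nulls are negative. On $\{J\ge j\}$ we therefore have $M_m\ge e^{\theta V_{i,j}}(1-\kappa)^{c_j-c_i}$, so it suffices to show that $\mathbb E[u_iM_m/D]\le\alpha_i$.

Telescoping the product gives

$$u_iM_m=u_i+\kappa\sum_{s\in\mathcal H_0}C_sS_s,\qquad C_s=u_i\,\mathbf 1\{T_i<s\le T_j\}\,M_{s-1}\ge0.$$

The event $\{T_i<s\le T_j\}$ says that the first $s-1$ signs contain at least $i$ and fewer than $j$ positives. On this event, those signs also determine $u_i$ and $M_{s-1}$. Hence $C_s$ is a function of $S_1,\dots,S_{s-1}$.

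Now fix $s\in\mathcal H_0$ and condition on $S_{-s}$. Let $D^\pm$ be the value of $D$ when $S_s=\pm1$, and let $\pi=\mathbb P\{S_s=+1\mid S_{-s}\}$. By (1) and (3),

$$\mathbb E\left[\frac{C_sS_s}{D}\,\Big|\,S_{-s}\right]=C_s\left(\frac{\pi}{D^+}-\frac{1-\pi}{D^-}\right)\le0.$$

Summing over $s$ gives $\mathbb E[u_iM_m/D]\le\mathbb E[u_i/D]=\alpha_i$. ∎

*Proof of Theorem 1.* Applying $\theta x\le e^{\theta x}-1$ in (5), we obtain

$$\theta\,\mathbb E\big[\mathbf 1\{R=j\}(V_{j-k,j}-qk)\big]\le\alpha_{j-k}-\alpha_j\qquad(1\le k\le j\le m).$$

Multiply by $\gamma_j(k)/(\theta k)$ and sum over $j$ and $k$. Since $\mathbb P\{R=0\}=A\alpha_0$, this yields

$$\mathbb E[\mathrm{FDP}_\gamma]-q\le-qA\alpha_0+\frac1\theta\sum_{j=1}^m\sum_{k=1}^j\frac{\gamma_j(k)}{k}\,(\alpha_{j-k}-\alpha_j).$$

On the right, the coefficient of $\alpha_0$ is

$$-qA+\frac1\theta\sum_{j=1}^m\frac{\gamma_j(j)}{j},$$

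which is nonpositive by the choice of $A$. For $i\ge1$, the coefficient of $\alpha_i$ is nonpositive by (4). This proves (a).

For (b), fix $k$ and sum (5) over $j\ge k$, with $i=j-k$. Since $A\ge1$,

$$\mathbb E\big[\mathbf 1\{R\ge k\}\,e^{\theta(V_{R-k,R}-qk)}\big]\le\sum_{i\ge0}\alpha_i\le1.$$

By Markov's inequality, the bound in (b) fails at depth $k$ with probability at most $\delta/(k(k+1))$. These probabilities sum to at most $\delta$. ∎

### 3.4 Power

Write $\ell=\theta q/\beta$, so that $u_j=\exp\{-\beta(c_j-\ell j)\}$. The filter thus favors cutoffs that nearly minimize the OSL objective at level $\ell$. The inequalities $\theta\le\kappa\le\theta/(1-\theta)$ and $\kappa\le\beta\le\kappa/(1-\kappa)$ give

$$\theta\le\beta\le\frac{\theta}{1-2\theta},\qquad\text{and so}\qquad(1-2\theta)q\le\ell\le q. \tag{6}$$

The next comparison holds for every data set.

**Theorem 2.** *Let $\varepsilon,\delta\in(0,1)$, and set $\theta=\varepsilon/4$ and $q'=(1-\varepsilon)q$. Suppose that $j'$ satisfies*
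$$c_{j'}-c_j\le q'(j'-j)\quad\text{for all }0\le j\le j'. \tag{7}$$
*Then, given the data, with probability at least $1-\delta$,*
$$R\ge j'-\frac{8}{q\varepsilon^2}\log\frac{A+m}{\delta}.$$
*Condition (7) holds when $j'$ is the number of OSL discoveries at level $q'$.*

*Proof.* By (6), $r:=\beta(\ell-q')\ge q\varepsilon^2/8$. By (7), $u_j/u_{j'}\le e^{-r(j'-j)}$ for all $j\le j'$. Since $D\ge u_{j'}$, it follows that

$$\mathbb P\{R<j'-x\mid S\}\le(A+m)e^{-rx}\quad\text{for all }x\ge0,$$

which gives the bound. Finally, OSL stops the first time that $c_j-q'j$ reaches or falls below a certain level. Its value there is smaller than all earlier values, which is (7). ∎

We can also compare with an oracle that knows the nulls and chooses the cutoff to minimize the loss $L_j=V_{0,j}-qj$.

**Proposition 1.** *Assume the coin-flip property. Let $m_0=|\mathcal H_0|$, and let $N^1$ be the number of negative non-null signs. Then*
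$$\mathbb E\Big[L_R-\min_jL_j\Big]\le\frac{\log(A+m)}{\theta}+2\theta qm+2\sqrt{m_0}+\mathbb E[N^1].$$

*Proof.* Let $Z_j=c_j-\ell j$. Put $a_0=A$ and $a_j=1$ for $j\ge1$, so that $\pi_j=a_je^{-\beta Z_j}/D$ is the law of $R$ given $S$. By Jensen's inequality,

$$\beta\,\mathbb E[Z_R\mid S]+\log D=\sum_j\pi_j\log\frac{a_j}{\pi_j}\le\log(A+m).$$

Also $\log D\ge-\beta\min_jZ_j$. Hence $\mathbb E[Z_R-\min_jZ_j]\le\log(A+m)/\theta$.

The rest follows the argument of [9, Theorem 6]. Let $X_t$ be the sum of the null signs up to rank $t$, and let $n_j$ count the negative non-null signs before $T_j$. Then $L_j=Z_j+X_{T_j}-n_j-(q-\ell)j$, and so

$$L_R-\min_jL_j\le\Big(Z_R-\min_jZ_j\Big)+\Big(\max_tX_t-\min_tX_t\Big)+N^1+(q-\ell)m.$$

By the reflection principle, the expected range of the simple random walk $X$ is at most $2\sqrt{m_0}$. By (6), $q-\ell\le2\theta q$. ∎

The corresponding bound for OSL is $\frac12+2\sqrt{m_0}+\mathbb E[N^1]$. For fixed $q$, taking $\theta$ of order $\sqrt{(\log m)/m}$ shows that control at all depths adds $O(\sqrt{m\log m})$ to this bound.

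### 3.5 Calibrated tiers

Fix levels $q_1<\dots<q_B$. At stage $b$, run the Gibbs filter at level $q_b$, with fresh randomization, on the ranks after the last discovery made so far. Use the original value of $m$ in $A$. The new discoveries form tier $b$ and receive the score $q_b$.

**Theorem 3.** *Under (1), the conclusions of Theorem 1 hold within tier $b$ at level $q_b$, conditionally on the earlier tiers. In particular, for each $b$, the expected proportion of nulls among the discoveries with score $q_b$ is at most $q_b$.*

*Proof.* Fix the outcomes of stages $1,\dots,b-1$, and the signs up to the rank $t$ of the last discovery in those stages. Given the signs, the probability of these outcomes is a product of ratios of the form (2). The numerators do not involve the signs after rank $t$. By (3), each denominator is nondecreasing in those signs.

The product is therefore nonincreasing in $S_s$ for every $s>t$. By Bayes' rule, conditioning on the outcomes cannot increase the odds of $S_s=+1$ given the other signs. Thus (1) holds conditionally for the remaining list, and Theorem 1 applies. Shortening the list only makes $A$ larger than its proof requires. ∎

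Condition (7) is inherited when an initial segment of the list is removed. Theorem 2 therefore applies, at level $q_b$, to the union of the first $b$ tiers.

## 4 The Gibbs filter for p-values

Now suppose that we observe $p_1,\dots,p_m\in[0,1)$. We assume that

$$\text{given the other p-values, each null p-value has a nondecreasing density on }[0,1). \tag{8}$$

This includes independent uniform nulls that are independent of the non-nulls. Every hypothesis is now a candidate, in increasing order of its p-value.

Let $x_l=-\log(1-p_l)$, with order statistics $\tau_1\le\dots\le\tau_m$ and $\tau_0=0$. Define

$$c_j=\sum_{l=1}^m\min(x_l,\tau_j),\qquad u_j=\exp(\theta qj-\kappa c_j),$$

and draw $R$ as in (2), with the same $A$.

**Theorem 4.** *Under (8), the conclusions of Theorem 1 hold for this filter. The bound in Theorem 2 also holds, and (7) is satisfied by the number of SL discoveries at level $q'/(1+q')$.*

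*Proof.* For the error guarantees, we only need to establish (5). Each $c_j$ is nondecreasing in each $x_l$, so $D$ is nonincreasing in each $x_l$. Almost surely, the null values are positive and are not tied with any other value.

Let $N(s)$ count the nulls with $x_l\le s$, and let $Y(s)$ count those with $x_l\ge s$. Then

$$V_{i,j}=N(\tau_j)-N(\tau_i),\qquad c_j-c_i=\int_{\tau_i}^{\tau_j}\#\{l:x_l\ge s\}\,ds\ge\int_{\tau_i}^{\tau_j}Y(s)\,ds.$$

For $s\ge\tau_i$, define

$$M(s)=\exp\Big\{\theta\big(N(s)-N(\tau_i)\big)-\kappa\int_{\tau_i}^sY(v)\,dv\Big\}.$$

The left side of (5) is then at most $\mathbb E[u_iM(\tau_j)/D]$.

At each jump, $M$ is multiplied by $1+\kappa$, and between jumps $M'=-\kappa YM$. Consequently

$$u_iM(\tau_j)=u_i+\kappa\sum_{l\in\mathcal H_0}\Big\{C(x_l)-\int_0^{x_l}C(s)\,ds\Big\}, \tag{9}$$

where $C(s)=u_i\mathbf 1\{\tau_i<s\le\tau_j\}M(s-)$. All terms in (9) are bounded, because $u_iM(s)\le e^{\theta(1+q)m}e^{-\kappa(s-\tau_i)}$ for $\tau_i\le s\le x_l$ when $l$ is null.

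The quantity $C(s)$ depends only on which hypotheses have values below $s$, and on those values. For $s\le x_l$ it therefore equals a nonnegative function $C_l(s)$ of the other p-values.

Condition on those other p-values. By (8), $x_l$ has density $e^{-x}f(x)$ with $f$ nondecreasing. Viewing $D$ as a function of $x_l=x$, the ratio $g(x)=f(x)/D(x)$ is also nondecreasing. The $l$th term of the sum in (9), divided by $D$, has conditional expectation

$$\int_0^\infty C_l(s)\Big\{e^{-s}g(s)-\int_s^\infty e^{-x}g(x)\,dx\Big\}\,ds\le0.$$

This proves (5).

For power, the bounds (6) remain true with $\kappa$ in place of $\beta$, so the proof of Theorem 2 is unchanged. Let $j'$ be the SL cutoff at level $q''=q'/(1+q')$. Then $m(p_{(j')}-p_{(j)})\le q''(j'-j)$ for $j\le j'$, and in particular $p_{(j')}\le q''$. Therefore

$$c_{j'}-c_j\le m(\tau_{j'}-\tau_j)\le\frac{m(p_{(j')}-p_{(j)})}{1-q''}\le q'(j'-j),$$

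which is (7). ∎

## 5 Examples

We now show that the level in Theorem 1 is sharp, and that the existing procedures exceed it.

### 5.1 Signals followed by nulls

Let $m=2n$. The first $n$ ranks are non-null with positive signs, and the last $n$ are null with independent fair signs. Fix a finite $k$ and let $n\to\infty$.

With probability tending to one, candidate $n+k$ exists and satisfies $1+c_{n+k}\le q(n+k)$. The $k$ weakest knockoff+ discoveries are then all null. For knockoff+, we thus have $\mathrm{FDR}_k\to1$.

Now run the Gibbs filter with $\theta=m^{-1/2}$, and multiply all weights by $\theta e^{-\theta qn}$. The total weight of the cutoffs below $n+k$ tends to $1/q$ in probability. By the law of large numbers and $\beta/\theta\to1$, for any fixed $T>0$, the weight of the cutoffs from $n+k$ to $n+T/\theta$ tends in probability to $\int_0^Te^{-(1-q)x}\,dx$. Letting $T\to\infty$ gives

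$$\liminf\mathbb P\{R\ge n+k\}\ge\frac{1/(1-q)}{1/q+1/(1-q)}=q.$$

Together with Theorem 1, this shows that $\mathrm{FDR}_k\to q$.

### 5.2 The local knockoff filter

Let $q=1/(2r+1)$ for an integer $r\ge1$. Take $B$ blocks, each consisting of one null with an independent fair sign followed by $r$ positive non-nulls. Consider the path that rises by $1$ at a negative sign and falls by $q$ at a positive sign. At candidate $j$, its value is $c_j-qj$.

Put $h=(r+1)q$. A block with a positive null lowers the path by $h$, in $r+1$ equal steps. A block with a negative null raises it by $h$, and never goes below its starting value. The values at the ends of the blocks therefore form a simple random walk with step $h$. The path sets a new record low exactly at the steps of those blocks in which this walk reaches a new minimum.

As $B\to\infty$, there are at least two such blocks with probability tending to one. On that event, the OSL cutoff is uniform over the last $1/q=2r+1$ records. These are all $r+1$ steps of the last record block, and the final $r$ steps of the previous record block.

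For $k\le r+1$, the $k$ weakest discoveries include a null whenever the cutoff lies in the first $k$ positions of its block. This accounts for $2k-1$ of the $2r+1$ choices. Hence

$$\liminf_{B\to\infty}\mathrm{FDR}_k\ge\Big(2-\frac1k\Big)q.$$

OSL thus exceeds its level by at least half at depth two, and by nearly a factor of two at larger depths when $q$ is small.

### 5.3 The support line procedure

Fix any $q\in(0,1)$, and let $m=2n$. Take $n$ independent uniform nulls, and place the non-null p-values at $i\eta/m$ for $i=1,\dots,n$, where $\eta=q(1+1/(2n))$.

With probability $1-(1-\eta/2)^n\to1$, some null lies below the largest non-null p-value. The SL objective at that non-null is then at most $n\eta-q(n+1)=-q/2$, so $R\ge1$.

A step from the origin to a non-null, or from one non-null directly to the next, increases the objective by $\eta-q>0$. Such a step cannot end at a minimizer. Whenever $R\ge1$, there is therefore a null among the last two discoveries, or the only discovery is null. It follows that

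$$\liminf_{n\to\infty}\mathrm{FDR}_2\ge\tfrac12,$$

although $\mathrm{FDR}_1\le q$. On the same data, the filter of Section 4 has $\mathrm{FDR}_k\le q$ for every $k$.

## 6 Discussion

We have shown that one cutoff can control the boundary FDR, the FDR, and the error at every depth in between, for knockoff statistics and for independent p-values. The cost is a small reduction in the working level and a logarithmic number of discoveries. The constant in Theorem 2 is of order $1/(q\varepsilon^2)$, so the power guarantee is informative mainly for long lists. We do not know whether this constant, or the logarithmic factor in Proposition 1, can be improved. Choosing $\theta$ from the signs, and allowing positively dependent p-values, remain open.
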